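# Twisted Whittaker sheaves and factorizable sheaves: a proof without quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaitsgory proved that, at irrational level, the twisted Whittaker category with $n$ moving poles is equivalent to the category of factorizable sheaves. We give a simpler proof. The singular support condition, previously handled through quantum groups, is reduced to an Euler characteristic count on the finite flag variety. Cleanness follows from a torus weight at one fixed point. Collisions of poles are handled by Fitting's lemma.

## 1. Introduction

**Previous work.** The equivalence $\mathrm{Whit}^c_n\simeq \mathrm{FS}^c_n$ is the main theorem of [G], which follows an idea of Lurie. The method was extended to other levels and to affine flags in [L1, GL, G21, Y]. Whittaker categories have also been compared with Kac–Moody categories: at one point by Soergel methods [CDR], and over moving points at irrational level through $W$-algebra duality [O]. To my knowledge, [G] remains the simplest proof of the theorem.

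**What is new.** We replace its four substantial steps.

| Step | In [G] | Here |
|---|---|---|
| Singular support | The theorem of [BFS] identifying vanishing cycles with simple quantum group modules | Two Euler characteristic counts (Propositions 5(c) and 8) |
| Cleanness | An inductive intersection cohomology computation as in [BFGM], then an acyclicity theorem as in [BG] | One local product decomposition (Proposition 4) |
| Semisimplicity | A stabilization lemma from [BFS] and an Ext computation | A direct splitting (Proposition 9) |
| Collisions | Ext groups from pro-D-modules | Fitting's lemma (Section 8) |

The first replacement is the largest saving, since it removes all dependence on the book [BFS].

The functor and the ideas of Lemma 2 and Proposition 5(b) are Gaitsgory's. The homogeneity argument for (4) is in [G], where it is credited to [BFS]. Zastava spaces as local models come from [FFKM, BFGM], and torus weights on twisted sheaves are used in [G, L2]. I prove all the steps that use these ideas.

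Besides the formalism of D-modules, the inputs are the standard geometric facts (W1)–(W2) and (Z1)–(Z3) below, local triviality of $G$-bundles, Kashiwara's index formula, Zaslavsky's count of bounded regions, and Weyl's character formula.

## 2. Definitions and statement

The ground field is algebraically closed of characteristic zero. Let $X$ be a smooth projective connected curve with a chosen $\omega^{1/2}$. Let $G$ be reductive with simply connected derived group, with the usual subgroups $B,B^-,N,N^-,T$.

Write $\Lambda$ for the coweight lattice, $\alpha_i$ for the simple coroots, $\check\alpha_i$ for the simple roots, and $\rho$ for the half-sum of the positive coroots. Let $\varpi_i$ be the fundamental coweights of $T_{ad}$, and let $|\beta|$ denote height. With $(\,,)$ the Killing form, put $Q(\mu)=\frac12(\mu,\mu+2\rho)$. Then

$$Q(\lambda-j\alpha_i)-Q(\lambda)=\tfrac j2(\alpha_i,\alpha_i)\bigl(j-1-\check\alpha_i(\lambda)\bigr).\tag{1}$$

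If $\nu<\lambda$ are both dominant, then

$$Q(\lambda)-Q(\nu)=\tfrac12(\lambda-\nu,\lambda+\nu+2\rho)>0.\tag{2}$$

For a $G$-bundle or $T$-bundle $E$, put
$$\mathcal P(E)=\det R\Gamma(X,\mathfrak g_E)^{-1}\otimes\det R\Gamma(X,\mathfrak g_{\omega^\rho}).$$
D-modules are twisted by $\mathcal P^c$, with $c$ irrational. They need not be holonomic or coherent.

If $G_{ad}$ has several simple factors, then $\mathcal P$, $Q$ and $c$ have one component per factor, and each component of $c$ is irrational. I write formulas for one factor. In general, whenever Lemma 1 is used, let $\mathbb G_m$ act on a single factor on which the weight in question is nonzero.

The letter $\Sigma$ denotes a diagonal stratum of $X^n$. It parametrizes distinct points $x_1,\dots,x_m$, and its embedding $i_\Sigma$ is affine. For $\lambda\in\Lambda^m$ write $\lambda x=\sum\lambda_ax_a$ and $\deg\lambda=\sum\lambda_a$. Order and dominance of tuples are componentwise.

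### Whittaker sheaves

The stack $\mathfrak W_n$ classifies $x\in X^n$, a $G$-bundle $E$, and a generalized $B$-reduction $\kappa$ (Plücker data) with $T$-bundle $\omega^\rho$ and poles allowed at $x$. At an auxiliary point where $\kappa$ is nondegenerate, one can reglue by $N((t))$. This preserves $\mathcal P$. Let $\chi=\sum\chi_i$ be the sum of the residues of the simple root coordinates.

The category $\mathrm{Whit}^c_n$ consists of the D-modules with bounded poles that are equivariant against $e^\chi$ for these regluings. A *Whittaker complex* is a bounded complex with such cohomology.

Stratify $\mathfrak W_n$ by $\Sigma$ and by the zeros and poles of $\kappa$. Let $\mathfrak W_\lambda$ be the stratum over $\Sigma$ where the pole divisor is exactly $\lambda x$ and there are no other zeros. We use the following facts [FGV, §6.2; G04, §4; L1, §2].

**(W1)** Equivariance is preserved by subquotients, extensions, tensoring with D-modules on $X^n$, and restriction to or extension from strata. Verdier duality replaces $(c,\chi)$ by $(-c,-\chi)$.

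**(W2)** For dominant $\lambda$, the functor $M\mapsto M\otimes e^\chi$ identifies complexes on $\Sigma$ with Whittaker complexes on $\mathfrak W_\lambda$. No other stratum carries a nonzero Whittaker complex.

These express that regluing is transitive on the fibres of each stratum, with unipotent stabilizers on which $\chi$ vanishes only in the listed cases. The twist plays no role.

Let $F^!_\lambda$, $F_\lambda$, $F^*_\lambda$ be the $!$-, intermediate and $*$-extensions of $e^\chi$ from $\mathfrak W_\lambda$ to $\mathfrak W_n|_\Sigma$. By (W2), a Whittaker complex $F$ over $\Sigma$ is a finite iterated extension of complexes $M_\lambda(F)\otimes F^*_\lambda$. Here $M_\lambda(F)\otimes e^\chi$ is the $!$-restriction of $F$ to $\mathfrak W_\lambda$. For $n=0$ the three extensions coincide, and we call this object $F_\emptyset$.

### Factorizable sheaves

Let $C_n^\mu$ classify $x\in X^n$ and a $\Lambda$-valued divisor $D$ of degree $\mu$ whose coefficients away from $x$ are $\le0$. It carries the line bundle $\mathcal P(\omega^\rho(-D))$. The identity $\det R\Gamma(\mathcal L(-y))=\det R\Gamma(\mathcal L)\otimes\mathcal L_y^{-1}$ shows that, on the family $D=\sum\mu_ay_a$, this bundle is

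$$\Bigl(\boxtimes_a\,\omega^{Q(\mu_a)}\Bigr)\Bigl(-\sum_{a<b}(\mu_a,\mu_b)\,\{y_a=y_b\}\Bigr).\tag{3}$$

It is therefore trivial on the multiplicity-free locus of $C_0^\mu$, where every coefficient is some $-\alpha_i$. Let $\Omega^\mu$ be the intermediate extension of the sign local system from that locus.

A *factorizable sheaf* is a system of D-modules $L^\mu$ on $C_n^\mu$ with associative isomorphisms
$$\mathrm{add}^*L^{\mu_1+\mu_2}\simeq\Omega^{\mu_1}\boxtimes L^{\mu_2}\quad\text{on }(C_0^{\mu_1}\times C_n^{\mu_2})_{disj}.$$
The subscript means that the first divisor avoids both $x$ and the second divisor. We always require a *bound*: a finite set of tuples $\nu$ such that every $L^\mu$ is supported on the union of the loci $D\le\nu x$.

Over $\Sigma$, let $\sigma_\nu$ be the section $x\mapsto\nu x$. A factorizable sheaf over $\Sigma$ is *finite* if, for only finitely many $\nu$, its singular support contains the conormal space to $\sigma_\nu(\Sigma)$ at some point. For a noncoherent module, containment means containment for some coherent submodule. Finiteness passes to subquotients.

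The category $\mathrm{FS}_n^c$ consists of the factorizable sheaves $L$ for which every $H^j(i_\Sigma^!L)$ is finite.

This makes two points of the wording in [G] precise. The conormal condition must be read pointwise, or it would be vacuous for sheaves supported over a proper closed subset of $\Sigma$. Also, if $G$ has a central torus, bounds must allow several tuples for the category to have direct sums.

**Theorem.** *For every $n\ge0$ and irrational $c$, the functor $\Phi$ of Section 3 is an equivalence of abelian categories $\mathrm{Whit}_n^c\to\mathrm{FS}_n^c$.*

The functor is defined globally, and being an equivalence is Zariski local on $X^n$. So in the proofs we replace $X^n$ by $S=(X')^n$, where $X'\subset X$ is affine and $\omega^{1/2}$ is trivial on $X'$. By (3), the twists along the sections $\sigma_\nu$ are then trivial.

Irrationality enters only through the following lemma.

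**Lemma 1.** *Let $\mathbb G_m$ act on a variety $V$. Let $K$ be a holonomic complex with $\mathrm{act}^*K\simeq z^a\boxtimes K$, where $a\notin\mathbb Z$. Then $H_c^\bullet(V,K)=0$, and the stalks and costalks of $K$ at fixed points vanish.*

*Proof.* By base change, each of these complexes $H$ satisfies $\mathcal O\otimes H\simeq z^a\otimes H$ on $\mathbb G_m$. ∎

## 3. The functor

Let $\overline Z{}_n^\mu$ classify a point of $\mathfrak W_n$ together with a generalized $B^-$-reduction that is generically transverse to $\kappa$. The $T$-bundle of this reduction is $\omega^\rho(-D)$ for a divisor $D$, which we require to have degree $\mu$. This defines $\bar\pi:\overline Z{}_n^\mu\to C_n^\mu$.

Let $j:Z_n^\mu\to\overline Z{}_n^\mu$ be the open locus where the $B^-$-reduction is genuine. Write $\pi=\bar\pi j$, let $p:Z^\mu_n\to\mathfrak W_n$ be the projection, and put $Z_\lambda=p^{-1}(\mathfrak W_\lambda)$. For $n=0$, let $Z^-\subset\overline Z_0$ be the locus where $\kappa$ is genuine, and put $Z^\circ=Z^-\cap Z_0$.

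We use three standard facts [FFKM; BFGM, §§2, 5, 6; L1, §4].

**(Z1) Locality.** Transversality identifies $E$ with $\omega^\rho\times^TG$ away from $x$ and $D$. Hence these spaces depend only on the formal neighbourhood of $x\cup D$, and they factorize over disjoint unions. The same holds for $\chi$, for $\mathcal P$, and for the isomorphisms of determinant lines given by the $B$- and $B^-$-filtrations of $\mathfrak g_E$.

**(Z2)** Once the poles are bounded, $\bar\pi$ is proper and $\pi$ is affine. Indeed, $\overline Z$ and $Z$ are closed subschemes of finite type in the Beilinson–Drinfeld Grassmannians of $G$ and of a twist of $N^-$, respectively.

**(Z3)** The fibre of $Z_\lambda$ over $\sum\mu_ax_a+\sum\nu_by_b$ is $\prod Y(\lambda_a,\mu_a)\times\prod Y(0,\nu_b)$. Here
$$Y(\lambda,\mu)=N((t))t^\lambda\cap N^-((t))t^\mu\subset\mathrm{Gr}_G$$
has dimension $|\lambda-\mu|$ for $\mu\le\lambda$, and is empty otherwise.

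Put
$$p^\bullet F=p^!F[-d_\mu],\qquad \Phi^\mu F=\pi_*p^\bullet F,$$
where $d_\mu$ is the relative dimension of the relevant component of $\mathrm{Bun}_{B^-}$ over $\mathrm{Bun}_G$. The functor $\Phi$ commutes with $i_\Sigma^!$, $i_{\Sigma*}$, direct sums, and tensoring with D-modules on $S$.

On $Z_\lambda$, the two filtrations identify $\mathcal P(E)$ with both $\mathcal P(\omega^\rho(-\lambda x))$ and $\mathcal P(\omega^\rho(-D))$. After trivializing these lines locally on $C_n^\mu$, their comparison is an invertible function $f$. The pullback of $e^\chi$ becomes the rank one module $f^ce^\chi$.

The torus $T_{ad}$ acts along the fibres of $\bar\pi$. It scales $\chi_i$ by $\check\alpha_i$. By Riemann–Roch applied to the two determinant lines, it scales $f$ by the character $\pm(\deg\lambda-\mu,\,\cdot\,)$.

**Lemma 2.** *For Whittaker complexes $F$ there are natural associative isomorphisms*
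$$\mathrm{add}^*p^\bullet F\simeq p^\bullet F_\emptyset\boxtimes p^\bullet F\quad\text{on }(Z_0^{\mu_1}\times Z_n^{\mu_2})_{disj}.$$

*Proof.* Consider the groupoid of regluings by loops in $N$ along a moving divisor that avoids $x$ and the zeros of $\kappa$. Let $s_0,s_1$ be its source and target maps. It preserves $\mathcal P$ and the strata. The map $s_0$ is a union of towers of affine-space bundles, so $s_0^!$ is fully faithful.

The condition that $e^{-\chi}\otimes s_1^!F$ lie in the image of $s_0^!$ is therefore stable under cones. It holds for $i_{\Sigma*}(M\otimes F_\lambda^*)$, because $\chi$ is additive under regluing. By (W2) it holds for every $F$. Thus there is a unique isomorphism $s_1^!F\simeq e^\chi\otimes s_0^!F$ that is the identity along the units. By uniqueness it satisfies the cocycle condition.

Adding a point of $Z^\circ$ to $z\in Z_n$ changes $p(z)$ by such a regluing. This gives the required isomorphisms over $(Z^\circ\times Z_n)_{disj}$. On the complement, $\kappa$ has a zero away from $x$. By (W2), both sides are therefore $*$-extended from this open set. ∎

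## 4. Cleanness from one fixed point

Call a $B$-reduction *free* if $H^1(X,\mathfrak g/\mathfrak b)=0$ for the associated bundle. Then $\mathrm{Bun}_B\to\mathrm{Bun}_G$ is smooth at it. A reduction is free if all root line bundles in $\mathfrak g/\mathfrak b$ have large degree. The same terminology, and the next lemma, apply to $B^-$.

**Lemma 3** (after [DS]). *Every $G$-bundle $E$ has a free $B$-reduction satisfying prescribed nonempty open conditions at finitely many points.*

*Proof.* By [DS], $E$ is trivial on an open set containing these points. Compose a map $X\to\mathbb P^1$ of large degree with the map $\mathbb P^1\to G/B$ given by a principal $SL_2$. Translate by a general element of $G$ to meet the conditions. The result defines a reduction of $E$. Its degrees differ from those of the map $X\to G/B$ by amounts bounded in terms of the trivialization, so it is free. ∎

**Proposition 4.**

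(a) *The functor $p^\bullet$ is t-exact, and $p^\bullet F^!_\lambda$ is the $!$-extension of $f^ce^\chi$ from $Z_\lambda$.*

(b) *For holonomic $F$ we have $\Phi F=\pi_!p^\bullet F$. The functor $\Phi$ is t-exact on holonomic Whittaker complexes.*

(c) *For fixed $\mu$, each $F\in\mathrm{Whit}_n^c$ is a filtered union of subobjects $F'$ for which $\Phi^\mu F'$ is coherent.*

*Proof.* Put $\overline F=j_*p^\bullet F$. We describe it near a point $z\in\overline Z_n$. Let $q$ be the generalized $B^-$-reduction at $z$, with defect divisor $\delta$ and saturation $q'$.

*Step 1: make $q'$ free.* Add to $z$ a point of $Z^\circ$ lying over a disjoint multiplicity-free divisor of degree $-2l\rho$. By Lemma 2, this changes $\overline F$ étale locally only by an external product with a rank one connection. For large $l$ it makes $q'$ free, so we may assume that $q'$ is free. If $\delta=0$, then $p$ is smooth at $z$ of relative dimension $d_\mu$. This proves (a).

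*Step 2: split off the defect.* Suppose $\delta\ne0$. Choose a free $B$-reduction $b$ of $E$ that is transverse to $q'$ along $\delta$. Let
$$\mathcal Y\subset\mathrm{Bun}_B\times_{\mathrm{Bun}_G}\overline{\mathrm{Bun}}_{B^-}$$
be the open stack of generically transverse pairs. This is the family of spaces $Z^-$ with $\omega^\rho$ replaced by a variable $T$-bundle. It factorizes as in (Z1).

The point $(b,q)$ is the union of two points with disjoint divisors. One is $v=(b,q')$. The other, $o$, has split $G$-bundle, the tautological reductions, and defect $\delta$.

Take a smooth chart $V\to\mathcal Y$ at $v$, on which both reductions are genuine. Identify its $T$-bundle with $\omega^\rho$ near $\{v\}\times\operatorname{supp}\delta$. Factorization gives a smooth map to $\mathcal Y$ from a neighbourhood $U$ of $(o,v)$ in $Z^-\times V$. After shrinking $U$, both maps
$$\overline{\mathrm{Bun}}_{B^-}\longleftarrow U\longrightarrow Z^-\times\mathrm{Bun}_G$$
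are smooth. The first is smooth because $b$ is free. For the second, use the fibre criterion over $Z^-$. Its fibre over $o$ is the forgetful map $V\to\mathrm{Bun}_G$, which is smooth at $v$ because $b$ and $q'$ are free.

*Step 3: read off the sheaf.* Base change these maps along $\mathfrak W_n\to\mathrm{Bun}_G$. The locus of genuine $B^-$-reductions is the preimage of $Z^\circ\subset Z^-$. By (Z1), the identification of the two twists on that locus is $f$ times a unit on $U$. Thus, smooth locally and up to a shift and a rank one connection,
$$\overline F\simeq K\boxtimes F,$$
where $K$ is the $*$-extension of $f^c$ from $Z^\circ$ to $Z^-$.

The point $o$ is fixed by $T_{ad}$. If $\alpha_i$ occurs in $\delta$, then $f$ has nonzero weight under $\varpi_i$. By Lemma 1, the stalk of $K$ at $o$ is zero.

For holonomic $F$, all boundary stalks of $\overline F$ therefore vanish, so $\overline F=j_!p^\bullet F$. Since $\bar\pi$ is proper, $\pi_!p^\bullet F=\pi_*p^\bullet F$. Since $\pi$ is affine, $\pi_!$ is left exact and $\pi_*$ is right exact. This proves (b).

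For (c), finitely many of these charts cover the bounded part of $\overline Z{}_n^\mu$. They map to a quasi-compact open substack of the bounded part of $\mathfrak W_n$. The module $F$ is a filtered union of submodules $F'$ that are coherent on this substack, and these are Whittaker by (W1). Since $K$ is holonomic, each $\overline{F'}$ is coherent. So is its proper direct image. ∎

## 5. Three calculations on a fibre

Let $\lambda\in\Lambda$ be dominant and let $\mu\le\lambda$. Put $Y=Y(\lambda,\mu)$ and $d=|\lambda-\mu|$. Let $J$ index the simple coroots occurring in $\lambda-\mu$. Set
$$H(\lambda,\mu)=H_c^\bullet(Y,f^ce^\chi),$$
graded as the cohomology of a local system, so in degrees at most $2d$. Write $\mathrm{eu}$ for Euler characteristic.

We use the elementary fact that $H_c^\bullet(\mathbb G_m,z^ae^z)$ is one-dimensional and lies in degree $1$, for every $a$.

The objects in this section and in Proposition 8 are defined over $\overline{\mathbb Q(c)}$. That field embeds in $\mathbb C$, so their numerical invariants can be computed over $\mathbb C$.

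**Proposition 5.**

(a) *If $Q(\mu)\ne Q(\lambda)$, then $H(\lambda,\mu)=0$.*

(b) *$H(\lambda,\mu)$ lies in degrees at most $2d-|J|$.*

(c) *If $\mu+\rho=w(\lambda+\rho)$ for a Weyl group element $w$, then $\mathrm{eu}\,H(\lambda,\mu)=(-1)^{\ell(w)}$. Otherwise $\mathrm{eu}\,H(\lambda,\mu)=0$.*

*Proof.* (a) Rotate the formal disc by $t\mapsto u^2t$, and lift this action to $\omega^{1/2}$. By (Z1) it acts on $Y$, preserving $\chi$ and the comparison of determinant lines. By (3), $f$ has weight $\pm2(Q(\mu)-Q(\lambda))$. Apply Lemma 1.

(b) Stratify $Y$ according to which $\chi_i$, $i\in J$, vanish. On a stratum where $\chi_i=0$, the cocharacter $\varpi_i$ preserves $\chi$ and scales $f$ nontrivially. By Lemma 1, such a stratum contributes nothing.

The cocharacters $\varpi_i$, $i\in J$, identify the remaining stratum with $\mathbb G_m^J\times Y_1$, where $\dim Y_1\le d-|J|$. On it, $f^ce^\chi$ is the external product of modules $z^{a_i}e^z$ with a rank one module on $Y_1$. Its cohomology lies in degrees at most $|J|+2(d-|J|)$.

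(c) The action of $\rho$ scales $\chi$ with weight one. Hence $\chi_!(f^c)$ is built, on $\mathbb G_m$, from shifts of Kummer modules $z^a$. A regular rank one coefficient system does not change Euler characteristics. Therefore
$$\mathrm{eu}\,H(\lambda,\mu)=\mathrm{eu}(\chi^{-1}(0))-\mathrm{eu}(\chi^{-1}(1)).$$

Pass to $\mathrm{Gr}_{G_{ad}}$ and translate by $t^\rho$. Then $Y$ becomes $Y(\lambda+\rho,\mu+\rho)$, and $\chi$ becomes the sum of the *constant terms* of the simple root coordinates. Ordinary loop rotation preserves this function. So we may replace $Y$ by its fixed locus in the displayed formula.

The fixed locus of loop rotation in the Grassmannian is the union of the flag varieties $Gt^\nu$. Thus the fixed locus of $Y$ is
$$Nt^{\lambda+\rho}\cap N^-t^{\mu+\rho}.$$
It is empty unless $\mu+\rho=w(\lambda+\rho)$ for some $w$. Since $\lambda+\rho$ is regular dominant, $Gt^{\lambda+\rho}=G/B^-$, and $Nt^{\lambda+\rho}\simeq N$ is its big cell. On this cell $\chi$ is a nondegenerate character of $N$.

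Let $\varphi$ be the function $\mathbf 1_{\chi=0}-\mathbf 1_{\chi=1}$ on the big cell, extended by zero. We must compute its Euler integral $\epsilon_w$ over the cell $N^-wB^-/B^-$.

Let $P_i^-\supset B^-$ be a minimal parabolic. Each fibre of $G/B^-\to G/P_i^-$ either misses the big cell, or meets it in an affine line on which $\chi$ is a coordinate. In both cases $\varphi$ has integral zero on that fibre. The cells of $w$ and $ws_i$ together form a union of fibres, so $\epsilon_w+\epsilon_{ws_i}=0$. Finally, $\epsilon_1=1$. ∎

## 6. Whittaker sheaves over a stratum

Fix $\Sigma$. For any $\lambda\in\Lambda^m$, let $C_\lambda\simeq(C_0\times\Sigma)_{disj}$ be the locus where the coefficient of each $x_a$ is $\lambda_a$. Its embedding is affine. Let
$$\Delta_\lambda\twoheadrightarrow L_\lambda\hookrightarrow\nabla_\lambda$$
be the $!$-, intermediate and $*$-extensions of $\Omega\boxtimes\mathcal O_\Sigma$ from $C_\lambda$. They are factorizable sheaves.

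**Local constancy.** Translate a local coordinate at each $x_a$. By (Z1), this identifies the configuration and Zastava spaces, étale locally, with products of $\Sigma$ and a fibre. The identification respects the strata, the twists and $\chi$. Hence $\Delta_\lambda$, $L_\lambda$ and $\nabla_\lambda$ are locally of the form $\mathcal O_\Sigma\boxtimes K$, with $K$ holonomic. The same is true smooth locally for $F^!_\lambda$ and $F^*_\lambda$, because the smooth loci of the maps $p$ cover $\mathfrak W_n$, by Lemma 3.

It follows that tensoring these objects with an arbitrary D-module $M$ on $\Sigma$ is exact and preserves both $*$- and $!$-extensions. For the latter, suppose $K$ has zero $*$-restriction to a closed set $V_0$. Then $M\boxtimes K$ has no derived maps to complexes supported on $\Sigma\times V_0$. This follows from Verdier duality for coherent $M$, and then from colimits.

**Homogeneity.** Take one pole at $0\in\mathbb A^1$. By (3), $L_\lambda^\mu$ is the intermediate extension of
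$$\mathrm{sign}\otimes\prod_{a<b}(t_a-t_b)^{\pm c(\mu_a,\mu_b)}.$$
Here $t_0=0$, $\mu_0=\lambda$, and the other $\mu_a$ are negative simple coroots. The degree of homogeneity of the product is $\pm c(Q(\mu)-Q(\lambda))$. Lemma 1 gives:

$$\text{the stalk and costalk of }L_\lambda^\mu\text{ at }\mu\cdot0\text{ vanish if }Q(\mu)\ne Q(\lambda).\tag{4}$$

Near $\sigma_\nu(\Sigma)$, the sheaf $L_\lambda$ is $\mathcal O_\Sigma\boxtimes(\boxtimes_aL_{\lambda_a}^{\nu_a})$. So (2) and (4) give

$$\sigma_\nu^*L_\lambda=\sigma_\nu^!L_\lambda=0\quad\text{for distinct dominant tuples }\lambda,\nu.\tag{5}$$

**Proposition 6.** *There is an isomorphism $\Phi F_\emptyset\simeq\Omega$ compatible with factorization. For dominant $\lambda$, we have $\Phi F_\lambda\simeq L_\lambda$ and $F_\lambda^!=F_\lambda=F_\lambda^*$.*

*Proof.* Consider a divisor $\sum\mu_ax_a+\sum_{b=1}^l\nu_by_b$, with all points distinct and all $\nu_b\neq0$. It lies in a stratum of dimension $m+l$. Call it *generic* if all $\mu_a=\lambda_a$ and all $-\nu_b$ are simple. By Proposition 4 and (Z3), the stalk of $\Phi F_\lambda^!$ there is
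$$\Bigl(\bigotimes_aH(\lambda_a,\mu_a)[2|\lambda_a-\mu_a|]\otimes\bigotimes_bH(0,\nu_b)[2|{-\nu_b}|]\Bigr)[m].$$

By Proposition 5(b), a factor with $\mu_a\ne\lambda_a$ lies in degrees $\le-1$. So does each factor indexed by $b$. The latter lies in degrees $\le-2$ unless $-\nu_b$ is simple. Indeed, use 5(b) if two different coroots occur, and use 5(a) with (1) if $\nu_b=-j\alpha_i$, $j\ge2$.

Thus the stalk lies in degrees $<-(m+l)$ at every nongeneric point. So $H^0\Phi F^!_\lambda$ has no nonzero quotient supported off the generic locus. Dually, $H^0\Phi F_\lambda^*$ has no such submodule. By Proposition 4(b), $\Phi F_\lambda$ is a quotient of the first and a submodule of the second. It is therefore an intermediate extension from the generic locus.

Take $m=0$. In degree $-\alpha_i$, the function $\chi$ identifies $Z^\circ$ with $X\times\mathbb G_m$. By its torus weight, $f$ is a nonzero power of the coordinate times a unit on $X$, which is constant. The direct image is therefore the trivial rank one module on $X$.

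By Lemma 2, the direct image on the generic locus in any degree is the corresponding product. Permutations act by the sign, since each fibre factor contributes a class of degree one. Hence $\Phi F_\emptyset\simeq\Omega$. Compatibility with factorization holds generically, and so holds for the intermediate extensions.

For general $m$, we have $\Phi F_\lambda=\sigma_{\lambda*}\mathcal O_\Sigma$ in degree $\deg\lambda$. Lemma 2 then identifies its restriction to $C_\lambda$ with $\Omega\boxtimes\mathcal O_\Sigma$. Thus $\Phi F_\lambda\simeq L_\lambda$.

For dominant $\nu$, the complex $\sigma_\nu^!\Phi F_\lambda^*$ is $\mathcal O_\Sigma$ if $\nu=\lambda$. Otherwise it is zero, by (2) and the dual of Proposition 5(a). The filtration from (W2) now gives
$$\sigma_\nu^!\Phi F\simeq M_\nu(F)$$
for every Whittaker complex $F$. Taking $F=F_\lambda$ and using (5), we get $M_\nu(F_\lambda)=0$ for $\nu\ne\lambda$. So $F_\lambda=F_\lambda^*$. Duality gives $F_\lambda=F^!_\lambda$. ∎

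**Corollary 7.** *Over $\Sigma$, the functor $(M_\lambda)\mapsto\bigoplus M_\lambda\otimes F_\lambda$ identifies the Whittaker category with the direct sum of copies of $\mathrm{Dmod}(\Sigma)$ indexed by dominant $\lambda$. Over $S$, $\Phi$ is an exact functor to factorizable sheaves.*

*Proof.* By local constancy, each $M\otimes F_\lambda$ is both a $!$- and a $*$-extension. So there are no maps or extensions between different $\lambda$, and (W2) gives the first assertion. Since $\Phi(M\otimes F_\lambda)=M\otimes L_\lambda$, the functor $\Phi$ is t-exact over $\Sigma$.

Over $S$, it is right exact by Proposition 4(a) and (Z2). It is left exact because each $F\in\mathrm{Whit}^c_n$ is an iterated extension of the complexes $i_{\Sigma*}H^j(i_\Sigma^!F)[-j]$, with $j\ge0$. ∎

## 7. Factorizable sheaves over a stratum

### The singular support condition

Take one pole at $0\in\mathbb A^1$ and any $\lambda\in\Lambda$. Let $m_\lambda(\mu)$ be the multiplicity, in the characteristic cycle of $L_\lambda^\mu$, of the cotangent fibre at the origin $\mu\cdot0$. Put
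$$A_\lambda=\sum_{\mu\le\lambda}\mathrm{eu}\bigl((L_\lambda^\mu)_{\mu\cdot0}\bigr)e^\mu,$$
using the perverse normalization for stalks. Note that $L_0=\Omega$.

**Proposition 8.** *We have $\sum_\mu m_\lambda(\mu)e^\mu=A_\lambda/A_0$. This sum is finite if and only if $\lambda$ is dominant.*

*Proof.* We use Kashiwara's index formula [K]. Let $L$ be regular holonomic, and let $\psi$ be a function vanishing at $0$. Suppose $d\psi(0)$ lies on no component of the singular support other than the cotangent fibre. Then the multiplicity of that fibre is $\mathrm{eu}(L_0)$ minus the Euler characteristic of $L$ on the Milnor fibre of $\psi$. Here $L_0$ denotes the stalk.

The locus $D\le\lambda\cdot0$ is a product of symmetric powers of $\mathbb A^1$, one for each $i$. Its coordinates are the power sums $p_{ij}$. Take $\psi=\sum_ip_{i1}$, the sum of all the points.

We check the hypothesis. Any configuration other than the origin has a cluster at some $z\ne0$, with multiplicities $n_i$. The sheaf is locally constant under translation of this cluster, so its singular support annihilates that direction. A covector $\sum\xi_{ij}\,dp_{ij}$ takes on that direction the value
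$$\sum_{i,j}n_i\,j\,\xi_{ij}z^{j-1}.$$
Near $(0,d\psi)$ this is close to $\sum n_i>0$. Hence no other component contains $(0,d\psi)$.

By homogeneity, the Milnor fibre may be replaced by $\{\psi=1\}$. Stratify it by writing $D=\nu\cdot0+\sum_{b=1}^l\nu_bz_b$, with $l\ge1$. For fixed ordered labels, the positions range over
$$\Bigl\{z\in\mathbb C^l:\ \sum|{-\nu_b}|\,z_b=1,\quad z_b\ne0,\quad z_b\ne z_{b'}\Bigr\}.$$

This is the complement of an essential real hyperplane arrangement in dimension $l-1$. By Zaslavsky's formula [Z], its Euler characteristic is $(-1)^{l-1}$ times the number of bounded real regions. A region with a negative coordinate is unbounded: decrease the smallest coordinate and increase the largest. The other regions are bounded, and there are $l!$ of them, one for each ordering of positive coordinates.

Forgetting the order of the labels cancels this $l!$. By factorization, stalk Euler characteristics multiply over clusters. Therefore
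$$\sum_\mu m_\lambda(\mu)e^\mu=A_\lambda-A_\lambda\sum_{l\ge1}(-1)^{l-1}(A_0-1)^l=\frac{A_\lambda}{A_0}.$$

Let $\lambda$ be dominant. By Proposition 6, the stalks in $A_\lambda$ are even shifts of the $H(\lambda,\mu)$. Proposition 5(c) gives
$$A_\lambda=\sum_w(-1)^{\ell(w)}e^{w(\lambda+\rho)-\rho}.$$
By Weyl's formula, $A_\lambda/A_0$ is the character of a finite-dimensional representation of the dual group.

Suppose instead that $\check\alpha_i(\lambda)<0$. Keep only the terms in the direction of $\alpha_i$. By (1) and (4), $A_\lambda$ becomes $e^\lambda$, while $A_0$ becomes $1-e^{-\alpha_i}$. So $m_\lambda(\lambda-j\alpha_i)=1$ for every $j\ge0$. ∎

Singular supports multiply under external products. Hence, over $\Sigma$ and for $M\ne0$,

$$M\otimes L_\lambda\text{ is finite if and only if }\lambda\text{ is dominant.}\tag{6}$$

### Splitting

Let $L$ be a factorizable sheaf over $\Sigma$. Its $!$-restriction to $C_\lambda$ is $\Omega\boxtimes\sigma_\lambda^!L$. Call $\lambda$ a *top* of $L$ if it is maximal subject to $\sigma_\lambda^!L\ne0$. Every nonzero $L$ has a top, because it is bounded.

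For a top $\lambda$, the stratum $C_\lambda$ is open in a closed union of strata supporting $L$. So $M=\sigma_\lambda^!L$ is a D-module, and adjunction gives maps

$$M\otimes\Delta_\lambda\xrightarrow{\,u\,}L\xrightarrow{\,v\,}M\otimes\nabla_\lambda.\tag{7}$$

They respect factorization, by their uniqueness. Their composite has image $M\otimes L_\lambda$.

Call $L$ *integrable* if all tops of all its subquotients are dominant. Integrable sheaves are closed under subquotients. They are also closed under extensions, since a top of an extension is a top of one of its two terms.

**Proposition 9.** *Over $\Sigma$, the following are equivalent:*

1. *$L$ is finite;*
2. *$L$ is integrable;*
3. *$L$ is a finite direct sum $\bigoplus M_\lambda\otimes L_\lambda$ with all $\lambda$ dominant.*

*The functor $\Phi$ is an equivalence from Whittaker sheaves over $\Sigma$ onto these objects.*

*Proof.* Statement (6) gives 3 ⇒ 1. Together with (7), applied to subquotients, it gives 1 ⇒ 2.

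For later use, we also check 3 ⇒ 2 directly. Let $L'\subset M\otimes L_\lambda$ and $M'=\sigma_\lambda^!L'$. By (7), $L'$ contains $M'\otimes L_\lambda$. The quotient embeds in $(M/M')\otimes\nabla_\lambda$ and vanishes on $C_\lambda$, so it is zero. Thus every nonzero subquotient of $M\otimes L_\lambda$ has the single top $\lambda$.

For 2 ⇒ 3, choose a top $\lambda$ and consider (7). Put
$$K=\ker(\Delta_\lambda\to L_\lambda),\qquad K'=\nabla_\lambda/L_\lambda.$$
These are supported on the strata $C_\nu$ with $\nu<\lambda$. For dominant $\nu<\lambda$, (5) gives $\sigma_\nu^*K=0$ and $\sigma_\nu^!K'=0$.

Suppose $u(M\otimes K)\neq0$. It has a dominant top $\nu<\lambda$. Applying (7) to it in degree $\deg\nu$ gives a nonzero map from $M\otimes K$ to a module supported on $\sigma_\nu(\Sigma)$. This contradicts $\sigma_\nu^*K=0$.

Likewise, a nonzero image of $L$ in $M\otimes K'$ would have a dominant top $\nu<\lambda$. This contradicts $\sigma_\nu^!K'=0$.

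So (7) induces maps $M\otimes L_\lambda\to L\to M\otimes L_\lambda$ whose composite is the identity. Split off this summand. This decreases the finite number of dominant $\nu$ with $\sigma_\nu^!L\ne0$, so induction proves 3.

By (5), the functors $\sigma_\nu^!$ with $\nu$ dominant are exact on integrable sheaves and recover the $M_\nu$. They are jointly faithful, since every nonzero integrable sheaf has a dominant top. Hence $(M_\lambda)\mapsto\bigoplus M_\lambda\otimes L_\lambda$ is fully faithful. Now apply Corollary 7. ∎

## 8. Collisions

Both categories decompose according to the class of the total degree modulo the coroot lattice. Fix a class and a bound. Let $\mathcal A$ be the corresponding part of $\mathrm{Whit}_n^c$ over $S$.

Only finitely many dominant tuples on the various $\Sigma$ satisfy the bound. Choose $\mu$ below all their degrees. Let $\mathcal B$ be the category of factorizable sheaves with this bound that are given only in degrees $\ge\mu$.

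The functor $\Phi:\mathcal A\to\mathcal B$ is exact. It is faithful, as one sees by restricting to strata. The proofs of 2 ⇔ 3 and of the last assertion in Proposition 9 apply unchanged to $\mathcal B$. Thus:

> $(*)$ Over each $\Sigma$, the functor $\Phi$ is fully faithful, and its image is closed under subquotients and extensions.

Call $L\in\mathcal B$ *coherent* if $L^\mu$ is coherent.

**Lemma 10.** *Subobjects of $L\in\mathcal B$ correspond bijectively to submodules of $L^\mu$. In particular, $L$ is a union of coherent subobjects.*

*Proof.* For $\nu\ge\mu$, the module $\Omega^{\mu-\nu}$ is simple, with full support and scalar endomorphisms. By the density theorem, every submodule of $\Omega^{\mu-\nu}\boxtimes L^\nu$ is $\Omega^{\mu-\nu}\boxtimes K^\nu$ for a unique $K^\nu\subset L^\nu$. The same holds on the disjoint locus, because submodules extend from open sets and this locus surjects onto the second factor.

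A submodule $K^\mu\subset L^\mu$ therefore determines all the $K^\nu$. Associativity and uniqueness show that they factorize. ∎

Let $\mathcal D_S$ be the ring of differential operators on $S$. On both $\mathcal A$ and $\mathcal B$, put
$$R(L)=\mathcal D_S\otimes_{\mathcal O_S}L,$$
the tensor product of left D-modules. This functor is exact, commutes with $\Phi$, and has a natural surjection $R(L)\to L$.

Fix $h\in\mathcal O(S)$. Right multiplication by $h$ on $\mathcal D_S$ gives a natural D-linear endomorphism $r$ of $R(L)$. On sections, $r-h=[-,h]\otimes1$ is locally nilpotent and commutes with $h$. So a section is killed by a power of $r$ exactly when it is killed by a power of $h$. In particular, $\Xi/r^l\Xi$ is $h$-torsion for every $r$-stable subobject $\Xi\subset R(L)$.

**Lemma 11.** *Let $L\in\mathcal B$, and let $\Xi_0\subset R(L)$ be coherent. Then $\Xi=\sum_jr^j\Xi_0$ is coherent. Moreover:*

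(a) *any map from $\Xi$ to an $h$-torsion object kills $r^l\Xi$ for large $l$;*

(b) *the map $\Xi\to\Xi[1/h]\oplus\Xi/r^l\Xi$ is injective for large $l$.*

*Proof.* Work in degree $\mu$, on a finite affine cover. A power of $r-h$ kills a finite set of generators of $\Xi_0$, so the sum stabilizes.

For (a), expand $r^l=(h+(r-h))^l$ on finitely many generators. Only a bounded number of terms survive, and they carry large powers of $h$.

Part (b) is Fitting's argument. The torsion submodule of $\Xi$ is coherent, so it equals $\ker r^l=\ker r^{2l}$ for large $l$. It therefore meets $r^l\Xi$ trivially. ∎

**Proposition 12.** *The functor $\Phi:\mathcal A\to\mathcal B$ is fully faithful. Its essential image $\mathcal I$ is closed under subquotients and extensions.*

*Proof.* We prove two assertions for objects supported over a closed set $\Theta\subset S$, by noetherian induction on $\Theta$. For nonempty $\Theta$, choose $h$ such that $\Theta\cap\{h\ne0\}$ is nonempty and lies in one stratum. Then $(*)$ applies to objects on which $h$ is invertible, and the induction hypothesis applies to $h$-torsion objects.

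*Every subobject $L\subset\Phi F$ comes from a subobject of $F$.* By $(*)$, $L[1/h]$ comes from a subobject of $F[1/h]$. Replace $F$ by the preimage of that subobject. Then $\Phi F/L$ is $h$-torsion. Let $F'\subset F$ be the sum of all subobjects that $\Phi$ takes into $L$.

By Proposition 4(c) and Lemma 11, $R(F)$ is a union of $r$-stable subobjects $\Xi$ with $\Phi\Xi$ coherent. By Lemma 11(a), the map $\Phi\Xi\to\Phi F/L$ kills $r^l\Phi\Xi$ for large $l$. So $r^l\Xi$ maps into $F'$, and the image of $\Xi$ in $F/F'$ is $h$-torsion.

Thus $F/F'$ is $h$-torsion. Apply the induction hypothesis to $L/\Phi F'\subset\Phi(F/F')$. This proves the first assertion, so $\mathcal I$ is closed under subquotients.

*Every extension $L$ of two objects of $\mathcal I$ lies in $\mathcal I$.* The object $R(L)$ is also such an extension. By the first assertion, so is each of its subquotients. Let $\Xi\subset R(L)$ be coherent and $r$-stable. Then $\Xi[1/h]\in\mathcal I$ by $(*)$, and $\Xi/r^l\Xi\in\mathcal I$ by induction. Lemma 11(b) gives $\Xi\in\mathcal I$.

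By Lemmas 10 and 11, $L$ is a quotient of a direct sum of such $\Xi$. Since $\Phi$ commutes with direct sums, $L\in\mathcal I$.

Finally, the graph of a morphism $\Phi F_1\to\Phi F_2$ comes from a subobject of $F_1\oplus F_2$. This subobject projects isomorphically onto $F_1$, because $\Phi$ is exact and faithful. Hence $\Phi$ is full. ∎

**Proof of the Theorem.** The functor $\Phi$ commutes with $i_\Sigma^!$. By Corollary 7 and Proposition 9, it takes values in $\mathrm{FS}_n^c$. A morphism of factorizable sheaves is a compatible family of morphisms of their truncations. So Proposition 12 shows that $\Phi$ is fully faithful.

Let $L\in\mathrm{FS}_n^c$. The localization triangles for the diagonal stratification give $L$ a finite filtration by subquotients of the sheaves $i_{\Sigma*}H^j(i_\Sigma^!L)$. These sheaves lie in the image of $\Phi$, by Proposition 9.

By Proposition 12, for each sufficiently negative $\mu$ there is an object $F^{(\mu)}\in\mathcal A$ with an isomorphism $\Phi F^{(\mu)}\simeq L$ in degrees $\ge\mu$. By the full faithfulness in that proposition, this pair is unique up to unique isomorphism. The pairs therefore agree as $\mu$ decreases, and give one object $F$ with $\Phi F\simeq L$. ∎
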